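\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{theorem}{Theorem}

\let\f\varphi
\def\lra{\longrightarrow}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\O{\mathcal O}
\def\P{\mathbb P}
\def\Q{\mathcal Q}
\def\W{\mathbb W}
\def\D{{\scriptscriptstyle \operatorname{D}}}
\def\H{\operatorname{H}}
\def\h{\operatorname{h}}
\def\M{\operatorname{M}_{{\mathbb P}^2}}
\def\N{\operatorname{N}}
\def\SS{\operatorname{S}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\Coker{\operatorname{Coker}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\Grass{\operatorname{Grass}}
\def\Hilb{\operatorname{Hilb}}
\def\rank{\operatorname{rank}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}

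\title[Stable plane sheaves with Hilbert polynomial $6m+1$]
{A short proof of the classification of stable plane sheaves
with Hilbert polynomial $6m+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maican's description of the moduli space of
semi-stable sheaves on the complex projective plane with Hilbert polynomial
$6m+1$, including the resolutions, the geometric quotients and the geometry
of the strata. The main observation is that, in multiplicity six, a suitably
chosen destabilising sequence remains exact on all twisted global sections.
Instability can therefore be read off from a block of zeros in a matrix.
We use no spectral sequence, no classification in lower multiplicity and no
non-reductive invariant theory.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 1

\section{Introduction}

\noindent
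Let $\M(6,1)$ be the moduli space of Gieseker semi-stable sheaves on
$\P^2(\C)$ with Hilbert polynomial $6m+1$. All these sheaves are stable.
By \cite{lepotier}, $\M(6,1)$ is a smooth irreducible projective variety of
dimension $37$ and carries a universal family. Maican \cite{sextics} divided
it into the six subsets $X_i$ on which the triple
\[
\h(\F)=\big(\h^0(\F(-1)),\ \h^1(\F),\ \h^0(\F\otimes\Omega^1(1))\big)
\]
takes the values in the table. These subsets are locally closed by
semicontinuity, and we give them the reduced structure.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\h(\F)$ & $\A_i$ & $\B_i$ & codim. \\
\hline\hline
$X_0$ & $(0,0,0)$ & $5\O(-2)$ & $4\O(-1)\oplus\O$ & $0$ \\
$X_1$ & $(0,1,0)$ & $\O(-3)\oplus2\O(-2)$ & $\O(-1)\oplus2\O$ & $2$ \\
$X_2$ & $(0,1,1)$ & $\O(-3)\oplus2\O(-2)\oplus\O(-1)$ & $2\O(-1)\oplus2\O$ & $4$ \\
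$X_3$ & $(0,2,2)$ & $2\O(-3)\oplus2\O(-1)$ & $\O(-2)\oplus3\O$ & $6$ \\
$X_4$ & $(1,2,3)$ & $2\O(-3)\oplus\O(-2)$ & $\O(-2)\oplus\O(-1)\oplus\O(1)$ & $6$ \\
$X_5$ & $(1,3,4)$ & $\O(-4)\oplus\O(-1)$ & $\O\oplus\O(1)$ & $8$ \\
\hline
\end{tabular}
\end{center}

\medskip

\noindent
Let $W_i$ be the set of injective morphisms $\f\colon\A_i\to\B_i$ whose
cokernel gives a point of $X_i$. The group
$G_i=(\Aut(\A_i)\times\Aut(\B_i))/\C^*$ acts on it. Two morphisms are called
\emph{equivalent} if they differ by automorphisms of the source and target.
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Maican]
\textup{(A)} $\M(6,1)$ is the disjoint union of $X_0,\dots,X_5$. These sets
are irreducible, of the codimensions listed. $X_0$ is open, $X_3\cup X_4$ is
locally closed and $X_5$ is closed. The map $W_i\to X_i$,
$\f\mapsto\Coker(\f)$, is surjective and is a geometric quotient by $G_i$.

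\smallskip
\noindent
\textup{(B)} An injective morphism $\f\colon\A_i\to\B_i$ lies in $W_i$ if and
only if it satisfies condition $(\mathrm C_i)$ below.
\begin{enumerate}
\item[$(\mathrm C_0)$] The block $5\O(-2)\to4\O(-1)$ is a semi-stable
Kronecker module.
\item[$(\mathrm C_1)$] No matrix equivalent to $\f$ has one of the shapes
\[
\mat{\star&0&0\\ \star&\star&\star\\ \star&\star&\star},\quad
\mat{\star&\star&0\\ \star&\star&0\\ \star&\star&\star},\quad
\mat{\star&\star&\star\\ \star&\star&\star\\ \star&0&0},\quad
\mat{0&0&\star\\ \star&\star&\star\\ \star&\star&\star}.
\]
\item[$(\mathrm C_2)$] We have
\[
\f=\mat{q_1&\ell_{11}&\ell_{12}&0\\ q_2&\ell_{21}&\ell_{22}&0\\
\star&\star&\star&\ell_1\\ \star&\star&\star&\ell_2},\qquad
\delta=\ell_{11}\ell_{22}-\ell_{12}\ell_{21}\neq0,
\]
the forms $\ell_1,\ell_2$ are linearly independent, and the cubics
$q_1\ell_{2j}-q_2\ell_{1j}$, $j=1,2$, are linearly independent modulo $\delta$.
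\item[$(\mathrm C_3)$] The entries of the block $2\O(-3)\to\O(-2)$ are
linearly independent, and so are the maximal minors of the block
$2\O(-1)\to3\O$.
\item[$(\mathrm C_4)$] Consider the shapes
\[
\mat{0&0&1\\ q_1&q_2&0\\ \star&\star&0},\qquad
\mat{\ell_1&\ell_2&0\\ q_1&q_2&\ell\\ \star&\star&\star},\qquad
\mat{\star&\star&0\\ 0&0&\star\\ \star&\star&\star}.
\]
Either $\f$ is equivalent to a matrix of the first shape with $q_1,q_2$
coprime, or it has the second shape, with $\ell_1,\ell_2$ linearly independent
and $\ell\ne0$, and is equivalent to no matrix of the third shape.
\item[$(\mathrm C_5)$] The second column $(\ell,q)^{\mathrm T}$ of $\f$
satisfies $\ell\neq0$ and $\ell\nmid q$.
\end{enumerate}

\smallskip
\noindent
\textup{(C)} The sets $X_0$, $X_2$, $X_3$ are open subsets, respectively, of a
$\P^{17}$-bundle over $\N(3,5,4)$, of a $\P^{21}$-bundle over $Y\times\P^2$
and of a $\P^{23}$-bundle over $\P^2\times\N(3,2,3)$. Here $Y$ is the smooth
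projective variety of dimension $10$ in Proposition \ref{Y}. The set $X_4$ is
birational to a $\P^{23}$-bundle over $\Grass(2,6)$, and $X_5$ is isomorphic
to the flag Hilbert scheme of pairs $Z\subset C$, with $Z$ of length $2$ and
$C$ a sextic.

\smallskip
\noindent
\textup{(D)} The generic sheaves of $X_0$, $X_3$, $X_4$, $X_5$ are the
following, where the $P_j$ are distinct points on a smooth sextic $C$:
\[
\begin{array}{lll}
X_0\colon&\O_C(P_1+\dots+P_{10}),&\text{the points not on a cubic;}\\
X_3\colon&\O_C(2)(-P_1-P_2-P_3+P_4),&P_1,P_2,P_3\text{ not collinear;}\\
X_4\colon&\O_C(1)(P_1+\dots+P_4),&\text{no three points collinear;}\\
X_5\colon&\O_C(2)(-P_1-P_2).&
\end{array}
\]
Moreover $X_2\subset\overline X_1$, $X_3\cup X_4\subset\overline X_2$ and
$X_5\subset\overline X_3\cap\overline X_4$.
\end{theorem}

In \cite{sextics} the resolutions and the quotient maps are extracted from
Beilinson monads and spectral sequences, one stratum at a time. Stability is
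checked by separate arguments, which draw on the classifications in lower
multiplicity \cite{drezet-maican, quintics}, and $Y$ is obtained from the
theory of \cite{drezet-trautmann}. The later account \cite{classification}
adds general cohomology bounds and a stability criterion for matrices with
coprime minors, within the same framework. The wall-crossing description in
\cite{choi-chung-geometry} takes the classification as an input.

We replace these arguments by three general ones. Listing five sequences of
integers gives all the resolutions (Section 2). A single criterion gives all
the conditions $(\mathrm C_i)$ (Section 3). Extending a resolution to nearby
sheaves gives all the quotient maps (Section 4). The main new step is
Proposition \ref{exact}: if our destabilising sequence failed to be exact on
twisted sections, its two ends would give curves whose degrees add up to at
least seven. The remaining sections apply these results to the strata. There
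we also construct $Y$ as an ordinary quotient by $\SL(2)$.

Several ingredients come from earlier work. The spectrum of a sheaf, and the
fact that it has no gaps in the semi-stable case, are due to Le Potier
\cite{lepotier}; they are used to stratify moduli spaces in
\cite{yuan, choi-chung-bounds}. We read the spectrum from the degrees in the
minimal resolution, as is customary for determinantal representations
\cite{beauville, chiantini-migliore}. The closest precedent for our criterion
is due to Yuan \cite{yuan}, who reduces stability to a test on direct summands
in multiplicities $4$ and $5$ by examining cases; for the open stratum see
also \cite[4.2]{two-notions}. Each of the two inequalities that we add in
Proposition \ref{exact} is of a familiar kind, cf.\
\cite[2.1.3]{drezet-maican} and \cite[Lemma 2.1]{choi-chung-bounds}. The
projective bundles in (C), and the idea of obtaining the inclusions in (D) by
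moving points, are Maican's. We prove everything that we use from this list.

\medskip

\noindent
{\sc Notations.} We write $\P^2=\P(V)$ and fix a basis $x,y,z$ of $V^*$.
A \emph{pure} sheaf is always of dimension one. If its Hilbert polynomial is
$rm+\chi$, then $r$ is its multiplicity and $\chi/r$ its slope. A \emph{split
bundle} is a direct sum of line bundles, and $\hom=\dim\Hom$. A Kronecker module
$m\O(a)\to n\O(a+1)$ is semi-stable if $mn'\ge nm'$ whenever it maps a summand
of rank $m'$ into a summand of rank $n'$. For $m,n$ coprime such modules have
a smooth projective fine moduli space $\N(3,m,n)$ \cite{king}. They form a
Zariski locally trivial principal bundle over it, with group
$(\GL(m)\times\GL(n))/\C^*$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 2

\section{The six resolutions}

\noindent
A \emph{resolution} of a pure sheaf $\F$ will mean an exact sequence
\[
0\lra\A\stackrel{\f}{\lra}\B\lra\F\lra0
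\]
with $\A$, $\B$ split bundles. It is \emph{minimal} if no entry of $\f$ is a
non-zero constant. As $\H^1(\A(k))=0$ for all $k$, resolutions correspond to
graded free resolutions of length one of
$\Gamma_*(\F)=\bigoplus_k\H^0(\F(k))$. This module is finitely generated of
depth $2$, so $\F$ has a minimal resolution, by the Auslander--Buchsbaum
formula. Every resolution is isomorphic to the direct sum of the minimal one
and the identity of a split bundle \cite[Theorem 1.6]{eisenbud}. In particular,
\emph{two resolutions of $\F$ with the same terms are equivalent}. Conversely,
the cokernel of an injective morphism of bundles has projective dimension at
most $1$, so it has no zero-dimensional subsheaf.

Write the minimal resolution of $\F$ as
$\bigoplus_{j=1}^n\O(a_j)\to\bigoplus_{j=1}^n\O(b_j)$, with
$a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_n$. The \emph{intervals} of $\F$ are
\[
I_j=\{s\in\mathbb Z\mid a_j+2\le s\le b_j+1\},\qquad 1\le j\le n.
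\]
The \emph{spectrum} of $\F$ is the list of their elements, with repetitions.
(This is Le Potier's spectrum shifted by one.) We call a sequence of intervals
a \emph{chain} if each of them meets the next. The union of a chain has no gaps.

\begin{prop}
\label{intervals}
Let $\F$ be a pure sheaf.
\begin{enumerate}
\item[(i)] Its intervals are non-empty. Its multiplicity is the number of
entries in the spectrum, and $\chi(\F)$ is their sum.
\item[(ii)] If $I_j\cap I_{j+1}=\emptyset$, then $\F$ has a subsheaf with
intervals $I_1,\dots,I_j$, and the quotient has intervals $I_{j+1},\dots,I_n$.
\item[(iii)] If $\F$ is semi-stable, then its intervals form a chain.
\end{enumerate}
\end{prop}

\begin{proof}
By minimality, the entry in row $r$ and column $c$ vanishes when $b_r\le a_c$.
If $b_j\le a_j$, the first $j$ columns are supported in the first $j-1$ rows,
contrary to injectivity. Thus $a_j<b_j$, and (i) follows from
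\[
\chi(\O(b_j+m))-\chi(\O(a_j+m))=\sum_{s\in I_j}(m+s).
\]
In (ii) we have $b_{j+1}\le a_j$, so the first $j$ columns are supported in the
first $j$ rows. Both diagonal blocks are injective, and their cokernels are the
required subsheaf and quotient. Every entry in the spectrum of this subsheaf
exceeds every entry in that of the quotient. Since the slope is the mean of the
spectrum, we obtain (iii).
\end{proof}

\noindent
Put $\W_i=\Hom(\A_i,\B_i)$ for $i\neq2$. Let $\W_2\subset\Hom(\A_2,\B_2)$ be the
subspace on which the block $\O(-1)\to2\O(-1)$ vanishes.

\begin{prop}
\label{types}
\textup{(i)} Every sheaf in $\M(6,1)$ is the cokernel of an injective
$\f\in\W_i$ for some $i$.

\noindent
\textup{(ii)} For every injective $\f\in\W_i$, the cokernel $\F$ has Hilbert
polynomial $6m+1$, and $\h(\F)$ is the triple defining $X_i$.
\end{prop}

\begin{proof}
(i) The spectrum consists of six integers with sum $1$ and without gaps. The
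possibilities are in the first column below.
\[
\begin{array}{l|l}
\text{spectrum}&i\\ \hline
(1,0,0,0,0,0)&0\\
(1,1,0,0,0,-1)&1\text{ or }2\\
(1,1,1,0,-1,-1)&3\\
(2,1,0,0,-1,-1)&4\\
(2,1,1,0,-1,-2)&5
\end{array}
\]
Suppose that $n_s$ intervals contain $s$, and that $e_s$ contain both $s$ and
$s+1$. In the minimal resolution, $\O(s-1)$ occurs $n_{s+1}-e_s$ times in $\A$
and $n_s-e_s$ times in $\B$. We have $e_s\le\min(n_s,n_{s+1})$, and $e_s\ge1$
when this minimum is positive, because the intervals form a chain. This
determines every $e_s$, with two exceptions. In the second row $e_0$ is $2$ or
$1$, giving $i=1$ or $i=2$. In the fourth row $e_{-1}$ is $1$ or $2$. The
first value gives $\A_4,\B_4$, and so does the second after we add the identity
of $\O(-2)$. The other rows give $\A_i,\B_i$ as indicated.

(ii) The Hilbert polynomial is immediate. The first two entries of $\h(\F)$
follow from $\h^0(\F(k))=\h^0(\B_i(k))$ for $k\le0$. For the third, tensor the
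resolution with $\Omega^1(1)$. Only the summands $\O(-1)$ contribute to
$\H^1$, each with dimension one, and the block of $\f$ between them is zero.
Only a summand $\O(1)$ contributes to $\H^0$, with dimension three. Hence
$\h^0(\F\otimes\Omega^1(1))$ is the number of copies of $\O(-1)$ in $\A_i$ plus
three times the number of copies of $\O(1)$ in $\B_i$.
\end{proof}

\noindent
Thus the $X_i$ partition $\M(6,1)$ and the maps $W_i\to X_i$ are surjective.
The sets $X_0$, $X_3\cup X_4$ and $X_5$ are given by $\h^1(\F)=0$,
$\h^1(\F)=2$ and $\h^1(\F)\ge3$, so they are respectively open, locally closed
and closed. In a morphism $\A_2\to\B_2$ outside $\W_2$ we can cancel $\O(-1)$,
obtaining an element of $\W_1$. Therefore, for every $i$,
\[
W_i=\{\f\in\W_i\mid\f\text{ is injective and }\Coker(\f)\text{ is stable}\}.
\]
This set is open in $\W_i$, because the cokernels of the injective morphisms
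form a flat family and stability is an open condition.

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 3

\section{The stability criterion}

\noindent
A pure sheaf $\F$ with Hilbert polynomial $6m+1$ is unstable if and only if it
has a proper subsheaf with $\chi>0$. Assume that this is so. Among the
subsheaves of $\F$ with the largest Euler characteristic, which is at most
$\h^0(\F)$, choose one, $\E$, of least multiplicity. Then $0\ne\E\neq\F$. In
\[
\tag{$*$}
0\lra\E\lra\F\lra\Q\lra0
\]
every subsheaf of $\Q$ has $\chi\le0$, by the maximality of $\chi(\E)$. In
particular $\Q$ is pure, and $\E$, $\Q$ have multiplicity at most $5$. Every
non-zero quotient of $\E$ has $\chi>0$. This is clear for a zero-dimensional
quotient, and for the others it follows from the minimality of the multiplicity.

\begin{prop}
\label{exact}
For every $k$, either $\H^0(\Q(k))=0$ or $\H^1(\E(k))=0$. Hence $(*)$ remains
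exact after applying $\Gamma_*$.
\end{prop}

\begin{proof}
Suppose that both groups are non-zero. As $\Q$ is pure, the image of a non-zero
morphism $\O(-k)\to\Q$ is $\O_C(-k)$ for a curve $C$, of degree $c$ say. Thus
\[
0\ge\chi(\O_C(-k))=c\Big(\frac{3-c}{2}-k\Big),\qquad\text{so}\qquad c\ge3-2k.
\]
The sheaf $\E^\D={\mathcal Ext}^1(\E,\omega_{\P^2})$ is pure of the same
multiplicity as $\E$, and $\E^{\D\D}\simeq\E$, as one sees by transposing a
resolution. By Serre duality $\H^0(\E^\D(-k))\neq0$, so $\E^\D$ contains
$\O_D(k)$ for a curve $D$, of degree $d$ say. Dualising gives a morphism
$\E\to\O_D(d-3-k)$ with cokernel of finite length. Its image has $\chi>0$, hence
\[
0<\chi(\O_D(d-3-k))=d\Big(\frac{d-3}{2}-k\Big),\qquad\text{so}\qquad d>3+2k.
\]
It follows that $c+d>6$. But $c$ and $d$ are bounded by the multiplicities of
$\Q$ and $\E$, whose sum is $6$.
\end{proof}

\noindent
Let $\f'\colon\A'\to\B'$ and $\f''\colon\A''\to\B''$ be the minimal resolutions
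of $\E$ and $\Q$. By Proposition \ref{exact}, the horseshoe lemma for graded
modules gives a resolution of $\F$ of the form
\[
\Phi=\mat{\f'&\star\\0&\f''}\colon\A'\oplus\A''\lra\B'\oplus\B''.
\]

\begin{prop}
\label{minimal}
Either $\Phi$ is minimal, or its terms are $\A_4$ and $\B_4$.
\end{prop}

\begin{proof}
If $\Phi$ is not minimal, then $\A''$ and $\B'$ have a common summand $\O(t)$.

Suppose that $t\ge-1$. The first interval $I$ of $\Q$ consists of integers
$\ge t+2\ge1$. By \ref{intervals}(ii), the longest initial chain of intervals of
$\Q$ belongs to a subsheaf, so the sum of its entries is at most $0$. Removing
$I$ leaves a chain that meets $I$, has at most four entries and has negative
sum. Its entries must be $1,0,-1$ and one more negative number. Hence $t=-1$
and $\Q$ has multiplicity $5$. Then $\E$ has multiplicity $1$ and
$\B'=\O(-1)$, so $\chi(\E)=0$, a contradiction.

Thus $t\le-2$, and the last interval $J$ of $\E$ consists of negative integers.
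The longest final chain of intervals of $\E$ belongs to a quotient, so its sum
is positive. Removing $J$ leaves a chain that meets $J$, has at most four
entries and has sum at least $2$. It must be the single interval
$\{-1,0,1,2\}$. So the intervals of $\E$ are this one and $J=\{-1\}$, and the
spectrum of $\Q$ is $(0)$. This means that $\A'=2\O(-3)$,
$\B'=\O(-2)\oplus\O(1)$, $\A''=\O(-2)$ and $\B''=\O(-1)$.
\end{proof}

\noindent
A \emph{destabilising pair} for $\f\colon\A\to\B$ is a pair of direct summands
$\A'\subset\A$, $\B'\subset\B$ of equal rank such that
\[
\f(\A')\subset\B',\qquad\chi(\B')>\chi(\A'),
\]
and the induced map $\A/\A'\to\B/\B'$ is not an isomorphism.

\begin{prop}
\label{criterion}
An injective morphism $\f\in\W_i$ lies in $W_i$ if and only if it has no
destabilising pair.
\end{prop}

\begin{proof}
Put $\F=\Coker(\f)$. Given a destabilising pair, both diagonal blocks of $\f$
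are injective, so $\B'/\f(\A')$ is a proper subsheaf of $\F$ with $\chi>0$.

Conversely, let $\F$ be unstable. Then $\Phi$ has a destabilising pair. If
$\Phi$ is minimal, $\f$ is isomorphic to the direct sum of $\Phi$ and an
identity. If not, $\Phi\in\W_4$, so $i=4$ by \ref{types}(ii), and $\f$ is
equivalent to $\Phi$. In both cases $\f$ has a destabilising pair.
\end{proof}

\noindent
By the Krull--Schmidt theorem, after replacing $\f$ with an equivalent matrix
we may take $\A'$ and $\B'$ to be sums of some of the displayed line bundles.
A destabilising pair is then a block of zeros. To list the possible blocks we
only need the values
\[
\begin{array}{c|cccccc}
t&-4&-3&-2&-1&0&1\\ \hline
\chi(\O(t))&3&1&0&0&1&3
\end{array}
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 4

\section{The quotient maps}

\noindent
Let an algebraic group $G$ act on a variety $W$. We call a surjective morphism
$\pi\colon W\to X$ a \emph{quotient with local sections} if its fibres are the
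orbits and it has sections Zariski locally on $X$. By translation, there is
then a local section $\sigma$ through every point of $W$, so $\pi$ is open.
An invariant regular function $f$ is locally the pull-back of $f\circ\sigma$,
so $\O_X=(\pi_*\O_W)^G$. Thus $\pi$ is a geometric quotient. In particular,
$X$ is determined by the action.

\begin{prop}
\label{quotient}
The map $W_i\to X_i$ is a quotient by $G_i$ with local sections. The set $X_i$
is irreducible and has the codimension given in the table.
\end{prop}

\begin{proof}
We first check that $W_i$ is non-empty. Order the summands $\O(a_j)$ of $\A_i$
and $\O(b_j)$ of $\B_i$ by decreasing degree. In all six cases $a_j<b_{j+1}$.
Place powers of $x$ on the diagonal, powers of $y$ just below it, a monomial
$y^kz$ in the upper right corner and zeros elsewhere. This matrix lies in
$\W_i$. Its determinant $x^6\pm y^5z$ is irreducible, so it has no
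destabilising pair. Thus $W_i$ is dense in $\W_i$, and $X_i$ is irreducible.
The fibres are orbits because resolutions with the same terms are equivalent.

Let $\widetilde\F$ be the universal family on $\P^2\times X_i$, and let
$\f\in W_i$ resolve its fibre at a point $s$. For each $k$ the number
$\h^0(\F(k))=\h^0(\B_i(k))-\h^0(\A_i(k))$ is constant on $X_i$. By Grauert's
theorem \cite[III.12.9]{hartshorne}, the surjection $\B_i\to\widetilde\F_s$
extends to a morphism $\B_i\boxtimes\O_S\to\widetilde\F|_{\P^2\times S}$ over a
neighbourhood $S$ of $s$. After shrinking $S$ it is surjective. Its kernel $\K$
is flat over $S$, and $\f$ identifies $\A_i$ with $\K_s$. As
$\H^1(\A_i(k))=0$ for all $k$, this identification also extends over a
neighbourhood, by cohomology and base change \cite[III.12.11]{hartshorne}.
After shrinking $S$ again we have $\A_i\boxtimes\O_S\simeq\K$. The resulting
family of resolutions is a section $S\to W_i$.

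The pairs of endomorphisms of $\A_i$ and $\B_i$ that commute with $\f$ form an
algebra. It maps onto $\operatorname{End}(\Coker(\f))=\C$ with kernel
$\{(h\f,\f h)\mid h\in\Hom(\B_i,\A_i)\}$. The stabiliser of $\f$ is its group of
units modulo $\C^*$, and so has dimension $\hom(\B_i,\A_i)$. Therefore
$\dim X_i=\dim\W_i-\dim G_i+\hom(\B_i,\A_i)$, and we find
\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\ \hline
\dim\W_i&90&56&74&84&62&45\\
\dim G_i&53&21&43&59&32&16\\
\hom(\B_i,\A_i)&0&0&2&6&1&0\\ \hline
\dim X_i&37&35&33&31&31&29
\end{array}
\]
as required.
\end{proof}

\noindent
All the projective bundles in the theorem come from one construction.
Consider morphisms between split bundles of equal rank,
\[
\f=\mat{\alpha&0\\ \gamma&\beta}\colon\A^1\oplus\A^2\lra\B^1\oplus\B^2,
\]
where $\Hom(\A^2,\A^1)=\Hom(\B^2,\B^1)=0$ and $\rank\A^1>\rank\B^1$. Put
$H_j=(\Aut(\A^j)\times\Aut(\B^j))/\C^*$. Let $U_j\subset\Hom(\A^j,\B^j)$ be an
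invariant open set that is a Zariski locally trivial principal $H_j$-bundle
over a variety $N_j$. If one of $\A^j$, $\B^j$ is zero and the other is a line
bundle, then $U_j$ and $N_j$ are points.

\begin{prop}
\label{bundle}
Assume that, for all $(\alpha,\beta)\in U_1\times U_2$, the morphism $\beta$ is
injective and $\Hom(\Coker(\alpha),\Coker(\beta))=0$. Then the set of injective
$\f$ with $(\alpha,\beta)\in U_1\times U_2$ has a quotient with local sections
modulo equivalence. This quotient is open in a $\P^{r-1}$-bundle over
$N_1\times N_2$, where
\[
r=\hom(\A^1,\B^2)-\hom(\A^1,\A^2)-\hom(\B^1,\B^2)+\hom(\B^1,\A^2).
\]
\end{prop}

\begin{proof}
All automorphisms of the source and target are block triangular. Those with
identities on the diagonal add to $\gamma$ the morphisms $v\alpha-\beta u$,
where $u\in\Hom(\A^1,\A^2)$ and $v\in\Hom(\B^1,\B^2)$. If $v\alpha=\beta u$,
then $v$ induces the zero map on cokernels, so $(u,v)=(h\alpha,\beta h)$ for a
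unique $h\in\Hom(\B^1,\A^2)$. Hence the classes $[\gamma]$ modulo these
morphisms form a vector bundle $E$ of rank $r$ over $U_1\times U_2$.

The block diagonal automorphisms act linearly on $E$. The two copies of $\C^*$
divided out in $H_1$ and $H_2$ fix the base and multiply $[\gamma]$ by their
ratio. Thus $H_1\times H_2$ acts on the bundle of lines $\P(E)$. The pull-backs
of $\P(E)$ by local sections of $U_1\times U_2\to N_1\times N_2$ therefore glue
to a projective bundle over $N_1\times N_2$. By construction it is a quotient
with local sections of the set of $\f$ with $[\gamma]\neq0$. The injective $\f$
form an invariant open subset of that set, since $[\gamma]=0$ forces
$\det\f=0$ by the assumption on ranks.
\end{proof}

\noindent
For part (D) we use line bundles on a smooth sextic $C$. Such a curve has
genus $10$ and canonical bundle $\O_C(3)$, and its line bundles of degree $10$
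give points of $\M(6,1)$. Riemann--Roch gives two facts.
\begin{enumerate}
\item[(a)] Linearly equivalent effective divisors of degree at most $4$ are
equal, because a scheme of length at most $4$ imposes independent conditions on
cubics.
\item[(b)] $\H^0(\O_C(k)(P))=\H^0(\O_C(k))=\SS^kV^*$ for $k=1,2$ and $P\in C$,
because $\O_C(3-k)$ has no base points.
\end{enumerate}
The tuples $(C,P_1,\dots,P_n)$ with $P_j\in C$, not necessarily distinct, form
an irreducible variety $T_n$ of dimension $27+n$. An expression
$\O_C(k)(\pm P_1\pm\dots\pm P_n)$ of degree $10$ defines a morphism
$T_n\to\M(6,1)$. We shall use the following consequence of irreducibility.
\begin{enumerate}
\item[(c)] If a non-empty open subset of $T_n$ maps into $X_i$, then $T_n$ maps
into $\overline X_i$. If, moreover, the map has finite fibres on this subset
and $\dim X_i=27+n$, then the image of the subset contains a dense open subset
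of $X_i$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 5

\section{The open stratum}

\begin{prop}
An injective $\f\in\W_0$ lies in $W_0$ if and only if $(\mathrm C_0)$ holds.
The stratum $X_0$ is open in a $\P^{17}$-bundle over $\N(3,5,4)$, and its
generic sheaves are as in \textup{(D)}.
\end{prop}

\begin{proof}
The possible destabilising pairs are $(m\O(-2),\,(m-1)\O(-1)\oplus\O)$ with
$1\le m\le4$. Such a pair exists exactly when the block
$\alpha\colon5\O(-2)\to4\O(-1)$ is not semi-stable.

We apply \ref{bundle} with $\A^2=0$ and $\B^2=\O$, so that $r=30-12=18$. To
check the hypothesis, suppose that $v\alpha=0$ for a non-zero
$v\colon4\O(-1)\to\O$. We may assume that the first $p$ entries of $v$ are
linearly independent and the others zero, where $1\le p\le3$. The linear
syzygies of these entries form a space of dimension $\binom p2\le p$. After
column operations, the first $p$ rows of $\alpha$ therefore vanish in $5-p$
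columns, contrary to semi-stability.

If $P_1,\dots,P_{10}$ lie on no cubic, then $\O_C(P_1+\dots+P_{10})$ has
$\h^1=0$ and $\h^0=1$. So it lies in $X_0$ and determines the divisor, and (c)
applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 6

\section{The codimension $2$ stratum}

\begin{prop}
An injective $\f\in\W_1$ lies in $W_1$ if and only if $(\mathrm C_1)$ holds.
The closure of $X_1$ contains $X_2$.
\end{prop}

\begin{proof}
The possible destabilising pairs are
\begin{gather*}
(2\O(-2),\,2\O),\qquad(\O(-2),\,\O),\\
(2\O(-2),\,\O(-1)\oplus\O),\qquad(\O(-3)\oplus\O(-2),\,2\O).
\end{gather*}
They give the four shapes in $(\mathrm C_1)$, in that order.

The injective morphisms $\A_2\to\B_2$ with stable cokernel form an open set
containing $W_2$. Those outside $\W_2$ are dense in it, and their cokernels lie
in $X_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 7

\section{The codimension $4$ stratum}

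\noindent
For $d=2$ or $3$, call a morphism $\alpha\colon\O(-d)\oplus2\O(-2)\to2\O(-1)$
\emph{degenerate} if some equivalent matrix has a zero column or a row with two
zeros.

\begin{prop}
\label{minors}
For $d=2$, the morphism $\alpha$ is non-degenerate if and only if its maximal
minors are linearly independent. For $d=3$, it is non-degenerate if and only if
its quadratic minor $\delta$ is non-zero and its two cubic minors are linearly
independent modulo $\delta$.
\end{prop}

\begin{proof}
For $d=2$, column operations produce, up to a scalar, any non-trivial linear
combination of the minors as a minor. For $d=3$, they rescale $\delta$, make
invertible linear substitutions in the cubic minors, and add to these arbitrary
elements of $\delta V^*$. Row operations rescale all minors. So in both cases
the stated condition says that no equivalent matrix has a vanishing maximal
minor. It therefore fails for degenerate $\alpha$.

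Conversely, suppose that two columns have zero determinant. One of them is
linear, and we may assume it to be non-zero. If its entries are independent,
the other column is a multiple of it and can be cleared. If they are dependent,
a row operation turns it into $(\ell,0)^{\mathrm T}$, and then the second entry
of the other column vanishes too.
\end{proof}

\begin{prop}
An injective $\f\in\W_2$ lies in $W_2$ if and only if $(\mathrm C_2)$ holds.
\end{prop}

\begin{proof}
Let $\alpha$ be the upper left $2\times3$ block. By \ref{minors},
$(\mathrm C_2)$ says that $\ell_1,\ell_2$ are independent and $\alpha$ is
non-degenerate. Both properties are invariant under equivalence. If the first
fails, there is a destabilising pair $(\O(-1),\O)$. If the second fails, there
is one of rank $2$ or $3$ with $\A'\supset\O(-1)$ and $\B'\supset2\O$.

Conversely, let $(\A',\B')$ be a destabilising pair of rank $m$, and let
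$\ell_1,\ell_2$ be independent. If $\B'\supset2\O$, then $m$ is $2$ or $3$, and
at least $m-1$ columns of $\alpha$ are supported in $m-2$ rows. Otherwise $\B'$
contains exactly one copy of $\O$. Then $\A'$ contains neither $\O(-3)$, since
$\chi(\A')=0$, nor $\O(-1)$, since $\ell_1,\ell_2\ne0$. So $m$ is $1$ or $2$,
and $m$ columns of $\alpha$ are supported in $m-1$ rows. In each case $\alpha$
is degenerate.
\end{proof}

\noindent
Let $U$ be the open set of non-degenerate morphisms
$\O(-3)\oplus2\O(-2)\to2\O(-1)$, and let
$H=(\Aut(\O(-3)\oplus2\O(-2))\times\GL(2))/\C^*$.

\begin{prop}
\label{Y}
The set $U$ is a Zariski locally trivial principal $H$-bundle over a smooth
projective variety $Y$ of dimension $10$.
\end{prop}

\begin{proof}
Consider the reduced projective scheme
\[
R=\{(K,L)\in\Grass(2,\C^2\otimes V^*)\times\Grass(7,\C^2\otimes\SS^2V^*)
\mid V^*K\subset L\},
\]
with the action of $\SL(2)$ linearised by $\O(3,1)$. For a line $e\subset\C^2$ put
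\[
k_e=\dim K\cap(e\otimes V^*),\qquad l_e=\dim L\cap(e\otimes\SS^2V^*).
\]
By the Hilbert--Mumford criterion \cite[Section 4.2]{huybrechts}, $(K,L)$ is
stable, respectively semi-stable, if and only if
\[
3(2k_e-2)+(2l_e-7)
\]
is negative, respectively non-positive, for all $e$. This number is odd, so the
stable set $R^s$ equals the semi-stable set and has a projective geometric
quotient $Y$. We always have $l_e\le6$. Moreover $l_e\ge3$ if $k_e=1$, and
$l_e\ge5$ if $k_e=2$. So stability means that $l_e=3$ whenever $k_e>0$.

Suppose that $\alpha$ has $\delta\ne0$ and that its quadratic column $q$ is not
in $V^*K$, where $K$ is the span of the linear columns. Then $\alpha$ gives a
point $(K,\,V^*K+\C q)$ of $R$. Every $\alpha\in U$ is of this kind. Every
stable point arises in this way, since, by the proof of \ref{minors}, two
independent linear columns with $\delta=0$ have $k_e=2$ for some $e$. For such
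an $\alpha$, a line $e$ with $k_e>0$ corresponds to an equivalent matrix
\[
\mat{q_1&\ell_{11}&\ell_{12}\\ q_2&0&\ell_{22}},\qquad\ell_{22}\neq0,
\]
and $l_e=7-\dim(\C q_2+\ell_{22}V^*)$. Thus $l_e>3$ exactly when $q_2$ can be
cleared. It follows that the point is stable exactly when $\alpha$ is
non-degenerate. So $U$ is the bundle over $R^s$ of choices of a basis of $K$
and of a vector in $L\setminus V^*K$. This is a principal bundle for
$\Aut(\O(-3)\oplus2\O(-2))$, a normal subgroup of $H$ with quotient $\PGL(2)$.

The stabiliser of a stable point in $\PGL(2)$ is finite. It is also connected,
being the image of the group of units of the algebra of matrices preserving $K$
and $L$. Hence it is trivial. By Luna's slice theorem
\cite[Section 4.2]{huybrechts}, $R^s\to Y$ is a principal $\PGL(2)$-bundle in
the \'etale topology, so $U\to Y$ is a principal $H$-bundle. In particular $Y$
is smooth, of dimension $24-14=10$. Finally, normalising the automorphism of
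$\O(-3)$ to be $1$ shows that $H$ is an extension of $\GL(2)\times\GL(2)$ by a
vector group. Principal bundles for such a group are Zariski locally trivial
\cite{serre}.
\end{proof}

\begin{prop}
\label{X2}
The stratum $X_2$ is open in a $\P^{21}$-bundle over $Y\times\P^2$. Its closure
contains every sheaf $\O_C(1)(P_1+\dots+P_5-P_6)$ with $C$ a smooth sextic.
\end{prop}

\begin{proof}
Apply \ref{bundle} to $\alpha\in U$ and $\beta=(\ell_1,\ell_2)^{\mathrm T}$.
The cokernel of $\alpha$ is a torsion sheaf and that of $\beta$ is the twisted
ideal sheaf of a point, so the hypothesis holds. Here $r=44-12-12+2=22$.

Let $\F=\O_C(1)(P_1+\dots+P_5-P_6)$ with the points general. By Serre duality
and (b), $\H^1(\F)$ is dual to the space of conics through $P_1,\dots,P_5$, so
$\h^1(\F)=1$. Two independent linear forms vanishing at $P_6$ give sections of
$\F$ with a linear relation. By the Euler sequence
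$\H^0(\F\otimes\Omega^1(1))\neq0$. Hence $\F$ lies in $X_2$, and (c) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 8

\section{The codimension $6$ stratum}

\begin{prop}
\label{X3}
An injective $\f\in\W_3$ lies in $W_3$ if and only if $(\mathrm C_3)$ holds.
The set $X_3$ is open in a $\P^{23}$-bundle over $\P^2\times\N(3,2,3)$. Its
generic sheaves are as in \textup{(D)}, and $X_3\subset\overline X_2$.
\end{prop}

\begin{proof}
Let $\alpha\colon2\O(-3)\to\O(-2)$ and $\beta\colon2\O(-1)\to3\O$ be the
diagonal blocks. By \ref{minors}, applied to the transpose, the minors of
$\beta$ are independent if and only if no equivalent matrix has a zero row or a
column with two zeros. This says that $\beta$ is semi-stable. If it is not,
there is a destabilising pair $(2\O(-1),2\O)$ or $(\O(-1),\O)$. If the entries
of $\alpha$ are dependent, there is a pair $(\O(-3)\oplus2\O(-1),\,3\O)$.

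Conversely, assume $(\mathrm C_3)$ and let
\[
\A'=a\O(-3)\oplus b\O(-1),\qquad\B'=c\O(-2)\oplus d\O
\]
be a destabilising pair. Then $a+b=c+d$ and $d>a$, so $b>c$. As $b>0$, the
condition on $\beta$ gives $d>b$, so $a>c$. As $a>0$, the condition on $\alpha$
gives $c=1$. Thus $a=b=2$ and $\A'=\A_3$, which is excluded.

Proposition \ref{bundle} applies because $\Coker(\alpha)$ is supported at a
point and $\beta$ is injective. Here $r=60-24-18+6=24$.

Let $\F=\O_C(2)(-P_1-P_2-P_3+P_4)$ be as in (D). By (b), $\h^0(\F(-1))=0$ and
$\h^0(\F)=3$, so $\F$ lies in $X_3$. If another such choice of points $P_j'$
gives the same sheaf, then $P_1+P_2+P_3+P_4'=P_1'+P_2'+P_3'+P_4$ by (a). So the
two choices agree up to order, and (c) applies. Finally, let
$Q_1+\dots+Q_4$ be the residual intersection of $C$ with the line $P_1P_2$. Then
$\F\simeq\O_C(1)(Q_1+\dots+Q_4+P_4-P_3)$, which lies in $\overline X_2$ by
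\ref{X2}.
\end{proof}

\begin{prop}
\label{X4}
An injective $\f\in\W_4$ lies in $W_4$ if and only if $(\mathrm C_4)$ holds.
The set $X_4$ is birational to a $\P^{23}$-bundle over $\Grass(2,6)$. Its
generic sheaves are as in \textup{(D)}, and $X_4\subset\overline X_2$.
\end{prop}

\begin{proof}
Denote the first two rows of $\f$ by
\[
\psi=\mat{\ell_1&\ell_2&c\\ q_1&q_2&\ell},\qquad c\in\C.
\]
The inequality $\chi(\B')>\chi(\A')$ holds exactly when $\B'\supset\O(1)$. So a
destabilising pair exists if and only if, up to equivalence, $\psi$ has a zero
column, or a row with two zeros whose remaining entry is not a non-zero constant.

Assume that $c\neq0$. We can bring $\f$ to the first shape in $(\mathrm C_4)$.
The ideal of maximal minors of $\psi$, which is invariant under equivalence, is
then $(q_1,q_2)$. A column or row as above forces this ideal into a proper
principal ideal, so $q_1,q_2$ have a common factor. Conversely, a common factor
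defines a line or conic $D$, and $\O_D(-1)$ is a quotient of $\Coker(\f)$ with
$\chi\le0$. Then $\Coker(\f)$ is unstable.

Assume that $c=0$. If $\ell=0$, there is a zero column. If $\ell_1,\ell_2$ are
dependent, we can obtain two zeros in the first row. Otherwise
$\ell_1,\ell_2,\ell$ remain non-zero in every equivalent matrix, and the only
possibility left is a second row $(0,0,\ell)$. This proves the first statement.

The condition $c\neq0$ defines a dense invariant open subset of $W_4$, with open
image $X_4'\subset X_4$. Let $W'$ be the set of injective morphisms
$2\O(-3)\to\O(-1)\oplus\O(1)$ whose first row $\alpha=(q_1,q_2)$ has coprime
entries. Cancelling $c$ in the local sections of \ref{quotient} shows that
$W'\to X_4'$ is a quotient with local sections. Now apply \ref{bundle} with
$\A^2=0$, $\B^2=\O(1)$, $N_1=\Grass(2,6)$ and $r=30-6=24$. The hypothesis holds
because $\Coker(\alpha)$ is a torsion sheaf. Thus $X_4'$ is open in the
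required bundle.

Let $\F=\O_C(1)(P_1+\dots+P_4)$ be as in (D). Then $\h^0(\F(-1))>0$, and
$\h^1(\F)=2$ because the conics through the four points form a pencil. So $\F$
lies in $X_4$, and it is the generic sheaf by (a) and (c). Taking $P_5=P_6$ in
\ref{X2} gives $X_4\subset\overline X_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 9

\section{The codimension $8$ stratum}

\begin{prop}
An injective $\f\in\W_5$ lies in $W_5$ if and only if $(\mathrm C_5)$ holds.
The stratum $X_5$ is isomorphic to the flag Hilbert scheme of pairs
$Z\subset C$, with $Z$ of length $2$ and $C$ a sextic. Its generic sheaves are
as in \textup{(D)}, and $X_5\subset\overline X_3\cap\overline X_4$.
\end{prop}

\begin{proof}
The possible destabilising pairs are $(\O(-1),\O(1))$ and $(\O(-1),\O)$. The
first occurs when $\ell=0$ and the second when $q\in\ell V^*$.

The columns $\beta=(\ell,q)^{\mathrm T}$ satisfying $(\mathrm C_5)$ are the
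minimal systems of generators of the ideals of schemes $Z$ of length $2$. They
form a Zariski locally trivial principal $\Aut(\O\oplus\O(1))$-bundle over
$\Hilb^2(\P^2)$, which is the projective bundle over the dual plane with fibres
$\P(\SS^2V^*/\ell V^*)$. Apply \ref{bundle} with $\A^1=\O(-4)$ and $\B^1=0$.
Since $\Coker(\beta)\simeq\mathcal I_Z(2)$, the map $[\gamma]\mapsto\det\f$
identifies the fibre of $E$ with $\H^0(\mathcal I_Z(6))$. Hence $\f$ is
injective whenever $[\gamma]\neq0$. So $X_5$ is the whole projective bundle,
and this bundle is the flag Hilbert scheme.

The sheaf corresponding to $Z\subset C$ is $(\mathcal I_Z/\mathcal I_C)(2)$,
which is generically $\O_C(2)(-P_1-P_2)$. This sheaf belongs to the family in
\ref{X3}, with $P_3=P_4$. It also belongs to the family in \ref{X4}, being
$\O_C(1)(Q_1+\dots+Q_4)$ for the residual points $Q_j$ on the line $P_1P_2$.
The two inclusions follow from (c).
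\end{proof}

\noindent
This completes the proof of the theorem. As in \cite{sextics}, the description
of $\M(6,5)$ is obtained by transposing the matrices, since
$\F\mapsto\F^\D(1)$ is an isomorphism $\M(6,1)\to\M(6,5)$ \cite{duality}.

\begin{thebibliography}{99}

\bibitem{beauville} A. Beauville, \emph{Determinantal hypersurfaces},
Michigan Math. J. 48 (2000), 39--64.

\bibitem{chiantini-migliore} L. Chiantini, J. Migliore, \emph{Determinantal
representation and subschemes of general plane curves}, arXiv:1012.3396.

\bibitem{choi-chung-bounds} J. Choi, K. Chung, \emph{Cohomology bounds for
sheaves of dimension one}, arXiv:1302.3691.

\bibitem{choi-chung-geometry} J. Choi, K. Chung, \emph{The geometry of the
moduli space of one-dimensional sheaves}, arXiv:1311.0134.

\bibitem{drezet-maican} J.-M. Dr\'ezet, M. Maican, \emph{On the geometry of the
moduli spaces of semi-stable sheaves supported on plane quartics},
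Geom. Dedicata 152 (2011), 17--49.

\bibitem{drezet-trautmann} J.-M. Dr\'ezet, G. Trautmann, \emph{Moduli spaces of
decomposable morphisms of sheaves and quotients by non-reductive groups},
Ann. Inst. Fourier 53 (2003), 107--192.

\bibitem{eisenbud} D. Eisenbud, \emph{The Geometry of Syzygies},
Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem{hartshorne} R. Hartshorne, \emph{Algebraic Geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{huybrechts} D. Huybrechts, M. Lehn, \emph{The Geometry of Moduli
Spaces of Sheaves}, Vieweg, 1997.

\bibitem{king} A. King, \emph{Moduli of representations of finite dimensional
algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{lepotier} J. Le Potier, \emph{Faisceaux semi-stables de dimension $1$
sur le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.

\bibitem{two-notions} M. Maican, \emph{On two notions of semistability},
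Pacific J. Math. 234 (2008), 69--135.

\bibitem{duality} M. Maican, \emph{A duality result for moduli spaces of
semistable sheaves supported on projective curves},
Rend. Sem. Mat. Univ. Padova 123 (2010), 55--68.

\bibitem{quintics} M. Maican, \emph{On the moduli spaces of semi-stable plane
sheaves of dimension one and multiplicity five}, arXiv:1007.1815.

\bibitem{sextics} M. Maican, \emph{On the moduli space of semi-stable plane
sheaves with Euler characteristic one and supported on sextic curves},
arXiv:1105.0112.

\bibitem{classification} M. Maican, \emph{The classification of semistable
plane sheaves supported on sextic curves}, Kyoto J. Math. 53 (2013), 739--786.

\bibitem{serre} J.-P. Serre, \emph{Espaces fibr\'es alg\'ebriques},
S\'eminaire Claude Chevalley 3 (1958), expos\'e 1.

\bibitem{yuan} Y. Yuan, \emph{Moduli spaces of semistable sheaves of dimension
$1$ on $\P^2$}, arXiv:1206.4800.

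\end{thebibliography}

\end{document}
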